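\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,text={16cm,22.5cm},centering]{geometry}
\usepackage{amsmath,amssymb,mathtools,mathrsfs,esint}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\numberwithin{equation}{section}
\newcommand{\qed}{\hglue 0pt\hfill$\square$\par\bigskip}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1.} \textit{#2}\ }
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Av}{\mathscr{A}}
\newcommand{\En}{\mathscr{E}}
\DeclareMathOperator{\dv}{div}

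\title{Quasi-static Evolutions in Armstrong--Frederick Plasticity:\\ Existence without Regularization for All Values\\ of the Material Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the quasi-static Armstrong--Frederick model of cyclic plasticity has a global solution in dimensions two and three. The material constants are arbitrary, and the loads are only subject to a safe-load condition for the saturated material. The model is taken as it stands, with no mollification, viscosity, Cosserat effect or additional hardening, and it is solved in the original time. We follow the approach of Ballard and Iurlano to Coulomb friction, another rate-independent process whose threshold depends on the solution. The main task is to prove the strong convergence of that threshold in a time-stepping scheme. It rests on a tail estimate for the variation in time of the stress and, in three dimensions, on a Korn--Sobolev inequality on slices.
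\end{abstract}

\section{Introduction}

A metal part under a periodic load with nonzero mean often deforms a little further at each cycle, however slowly the load is applied. This is called \emph{ratcheting}. The simplest law that accounts for it was proposed by Armstrong and Frederick~\cite{AF} in 1966, and it is the building block of the models of cyclic plasticity used in engineering~\cite{Chaboche}. The term which produces ratcheting also destroys the monotonicity on which the mathematical theory of plasticity is based. Whether the corresponding boundary value problem has a solution has remained an open question.

This paper answers it. We state the existence theorem in Section~\ref{sec:setting}, illustrate the two difficulties of the problem by examples in Section~\ref{sec:examples}, and give the proof in Section~\ref{sec:proof}.

\subsection{Formulation of the quasi-static Armstrong--Frederick problem}

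The body occupies a domain $\Omega\subset\R^N$, with $N=2$ or $N=3$. The unknowns are the displacement $u$, the stress $\sigma$, the plastic strain $p$ and the back stress $\chi$, the last two being trace-free. They depend on the time $s\in[0,S]$ and on $x\in\Omega$. We write $\eps(u)$ for the linearized strain and $\sigma_D$ for the trace-free part of $\sigma$. The elastic domain is the ball $|\sigma_D-\chi|\leq\sigma_Y$, whose center moves according to $\dot\chi=c\,\dot p-b\,|\dot p|\chi$, where $\sigma_Y,b,c>0$.

Measuring stresses in units of $\sigma_Y$ and strains in units of $1/b$ leaves the single constant $a:=c/(b\sigma_Y)>0$. Given the elastic moduli $\Lambda$ and an initial stress $\sigma_0$, the formal problem is:
\begin{equation}\label{eq:formal}
\left\{\quad
\begin{aligned}
&\dv\sigma+F=0,\qquad \sigma=\sigma_0+\Lambda\bigl(\eps(u)-p\bigr), &&\text{in }\Omega,\\
&u=w\ \text{ on }\Gamma_U,\qquad \sigma\nu=T\ \text{ on }\Gamma_T,\\
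&n:=\sigma_D-\chi,\qquad |n|\leq1,\qquad n:\dot p=|\dot p|, &&\text{in }\Omega,\\
&\dot\chi=a\,\dot p-|\dot p|\,\chi, &&\text{in }\Omega,
\end{aligned}\right.
\end{equation}
where $\nu$ is the outward unit normal. The back stress stays in the ball of radius $a$. When it approaches the boundary of that ball, the material \emph{saturates} and behaves like a perfectly plastic one with yield stress $1+a$.

\subsection{Historical background}

Without the term $|\dot p|\chi$, problem~\eqref{eq:formal} is a sweeping process in the sense of Moreau~\cite{Moreau}. Perfect plasticity is also monotone, and was solved by Suquet~\cite{Suquet} and revisited in~\cite{DDM}, with a plastic strain which is only a measure.

The Armstrong--Frederick law at a single material point was studied by Brokate and Krej\v{c}\'\i~\cite{BK}. The analysis of the boundary value problem was started by Che{\l}mi\'nski~\cite{Che}, whose article lists open problems about it. Che{\l}mi\'nski, Neff and Owczarek~\cite{CNO1,CNO2} later obtained existence and regularity results for a model enriched with Cosserat effects.

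The closest earlier work is that of Francfort and Stefanelli~\cite{FS}; see also the survey~\cite{Fra}. It uses the fact that the last two lines of~\eqref{eq:formal} say that $(\dot p,-\dot\chi/a)$ is normal to the convex set:
\begin{equation}\label{eq:threshold}
\Bigl\{(\sigma,\chi)\Bigm| |\sigma_D-\chi|+\frac{|\chi|^2}{2a}\leq 1+\theta\Bigr\},\qquad\text{where }\theta=\frac{|\chi|^2}{2a}.
\end{equation}
The threshold $\theta$ depends on the solution. In~\cite{FS} it is mollified in space, and an evolution is constructed in a rescaled time. The same device is used for other non-associative models~\cite{BFM,DDS}. Francfort and Mora~\cite{FM} observed that all the available existence results rely on such a mollification, and recovered the original time by mollifying in time as well. We know of no published existence theorem for~\eqref{eq:formal} itself.

\subsection{General overview on the analysis of Coulomb friction}

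Elastic contact with Coulomb friction has the same structure, the threshold being the normal traction. Ballard and Iurlano~\cite{BI1,BI2} solved the 2D problem with no mollification. Their analysis of the evolution in~\cite{BI2} has three stages.
\begin{itemize}
\item On one time step, the increment of the solution is controlled by that of the load. This requires a condition on the friction coefficient, without which the solution may jump.
\item The threshold converges strongly at each time. This is a compensated compactness result. It combines a fine property of the elastic solution operator with the domination of the tangential traction by a nonnegative measure.
\item The flow rule is then recovered by lower semicontinuity in the energy balance.
\end{itemize}
We take over this plan. Their compactness theorem concerns a boundary operator in 2D and does not apply here, so the second stage needs a different proof.

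\subsection{General overview of our strategy}

The one-step estimate holds with no condition on $a$. It bounds $\dot\sigma$ and $\dot\chi$ in $L^2$, and $\dot p$ in $L^1$ only. We describe the possible oscillations of the approximate solutions at a point by a probability on the space of histories, and we prove that its variance vanishes.

The energy balance controls the histories which stay close to the mean. The others may return energy by ratcheting, in proportion to the variation in time of their state. We must therefore show that large variations are rare. Here $\dot\sigma$ is essentially a singular integral of $\dot p$, and $\dot p$ is dominated by the rate of a nondecreasing quantity, the accumulated plastic strain. Together with a local form of the one-step estimate, this gives an almost exponential tail for the variation. It follows that a variance of order $2^{-j}$ grows by at most a fixed factor during a time of order $1/(j\log j)$. The series $\sum 1/(j\log j)$ diverges, so a variance which starts from zero remains zero. This last argument is in the manner of Yudovich~\cite{Yud}.

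\section{Setting of the problem and main results}\label{sec:setting}

\subsection{Geometry, data and stress-strain duality}

Let $N\in\{2,3\}$ and let $\Omega\subset\R^N$ be bounded, connected, open and of class $C^2$. Its boundary is the disjoint union of two relatively open sets $\Gamma_U\neq\emptyset$ and $\Gamma_T$, and of their common relative boundary, a possibly empty $C^2$ manifold of dimension $N-2$. We set $\Omega_U:=\Omega\cup\Gamma_U$ and $V:=\{v\in H^1(\Omega;\R^N)\mid v=0\text{ on }\Gamma_U\}$. The spaces of symmetric matrices and of trace-free symmetric matrices are $\M$ and $\M_D$, and $\odot$ is the symmetrized tensor product. The tensor $\Lambda$ is a constant, symmetric, positive definite endomorphism of $\M$.

The data are the following.
\begin{itemize}
\item The map $w:[0,S]\to H^1(\R^N;\R^N)$ is Lipschitz-continuous, with $w(0)=0$.
\item The loads are $F=-\dv\varrho$ and $T=\varrho\nu$, where $\varrho:[0,S]\to C^1(\overline\Omega;\M)$ is Lipschitz-continuous and satisfies the safe-load condition:
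\begin{equation}\label{eq:safe}
|\varrho_D|\leq 1+a-\delta_0\qquad\text{for some }\delta_0>0.
\end{equation}
\item The initial state $\sigma_0\in L^2(\Omega;\M)$, $\chi_0\in L^\infty(\Omega;\M_D)$ satisfies $|\chi_0|<a$ and $|\sigma_{0,D}-\chi_0|\leq1$ almost everywhere, and $\sigma_0$ is in equilibrium at time $0$.
\end{itemize}
Here $\sigma$ is said to be \emph{in equilibrium at time $s$} if $\int_\Omega(\sigma-\varrho(s)):\eps(v)=0$ for all $v\in V$. The displacement and the plastic strain are counted from the initial state.

We use the space $BD(\Omega)$ of functions of bounded deformation~\cite{Temam}. It is compactly embedded in $L^{4/3}$. On a ball or a cube $B$ of size $r$, each $v$ has an infinitesimal rigid motion $R$ such that:
\begin{equation}\label{eq:korn}
\Bigl(\fint_B|v-R|^{\frac N{N-1}}\Bigr)^{\frac{N-1}N}\leq Cr\fint_B|\eps(v)|.
\end{equation}

A triple $(u,e,p)\in BD(\Omega)\times L^2(\Omega;\M)\times\mathscr M(\Omega_U;\M_D)$ is \emph{admissible} for $w$ if $\eps(u)=e+p$ in $\Omega$ and $p=(w-u)\odot\nu\,\mathcal H^{N-1}$ on $\Gamma_U$. We write $p=p^{\rm a}\dd x+p^{\rm s}$ for the Lebesgue decomposition. The following facts are proved in~\cite{KT} and~\cite[Sections 2, 5 and 7]{DDM}.
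\begin{itemize}
\item Admissibility is preserved by weak-* convergence. A Lipschitz-continuous family of admissible triples has a weak-* derivative at almost all times, which is admissible for $\dot w$.
\item If $(u,e,p)$ is admissible for $w$, and if $\sigma\in L^2$ is in equilibrium at time $s$ with $\sigma_D\in L^\infty$, there is a measure $[\sigma_D:p]$ on $\Omega_U$ such that:
\begin{gather}
[\sigma_D:p]^{\rm a}=\sigma_D:p^{\rm a},\qquad \bigl|[\sigma_D:p]^{\rm s}\bigr|\leq\|\sigma_D\|_{L^\infty}|p^{\rm s}|,\label{eq:dual1}\\
[\sigma_D:p](\Omega_U)=\int_{\Omega_U}\varrho(s):{\rm d}p+\int_\Omega\bigl(\sigma-\varrho(s)\bigr):\bigl(\eps(w)-e\bigr).\label{eq:dual2}
\end{gather}
Inside $\Omega$, it is the weak-* limit of the products of $p$ with the mollifications of $\sigma_D$.
\end{itemize}

\subsection{Rigorous results for the incremental problem}

We use the implicit Euler scheme, with time step $h$ and $s_i:=ih$. We add an elastic term of stiffness $h$, which disappears in the limit. The symbol $\Delta$ denotes the increment from step $i$ to step $i+1$.

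\begin{defi}[Incremental problem]\label{def:incr}
Let $(u_i,p_i,\sigma_i,\chi_i)\in H^1\times L^2\times L^2\times L^\infty$ be given, with $|\chi_i|<a$ and $n_i:=\sigma_{i,D}-\chi_i$ of modulus at most $1$. The problem is to find $u_{i+1}\in w(s_{i+1})+V$ and $\Delta p\in L^2(\Omega;\M_D)$ such that, with:
\[
\Delta\sigma:=\Lambda\bigl(\eps(\Delta u)-\Delta p\bigr),\qquad \chi_{i+1}:=\frac{\chi_i+a\Delta p}{1+|\Delta p|},
\]
the field $\sigma_{i+1}+h\,\eps(u_{i+1})$ is in equilibrium at time $s_{i+1}$, $|n_{i+1}|\leq1$ and $n_{i+1}:\Delta p=|\Delta p|$.
\end{defi}

\begin{prop}\label{prop:incr}
The incremental problem has a unique solution. Almost everywhere, it satisfies $\Delta\chi=|\Delta p|(an_{i+1}-\chi_{i+1})$ and:
\[
a-|\chi_{i+1}|\geq(a-|\chi_i|)\,{\rm e}^{-|\Delta p|},\qquad \Delta\sigma:\Delta p\geq\frac{|\Delta\chi|^2}{2a}.
\]
\end{prop}

\pf Set $G(q):=(\chi_i+aq)/(1+|q|)$ for $q\in\M_D$. Then $a-|G(q)|\geq(a-|\chi_i|)/(1+|q|)$, which gives the first inequality. For $q\neq0$:
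\[
(1+|q|)\,G'(q)\xi=a\xi-\frac{q:\xi}{|q|}\,G(q),
\]
so $G$ is monotone and Lipschitz-continuous. The quadratic form $\int(\eps(v)-q):\Lambda(\eps(v)-q)+h|\eps(v)|^2$ is coercive on $V\times L^2(\Omega;\M_D)$. Hence the problem is a variational inequality for the convex functional $\int|q|$ and a strongly monotone, Lipschitz-continuous operator. It has a unique solution.

The formula for $\Delta\chi$ follows from $\Delta p=|\Delta p|n_{i+1}$. Where $\Delta p\neq0$, we have $|n_{i+1}|=1$ and $\Delta n:\Delta p\geq0$. Thus $\Delta\sigma:\Delta p\geq\Delta\chi:\Delta p=|\Delta p|^2(a-\chi_{i+1}:n_{i+1})$. Finally, $|an-\chi|^2\leq2a(a-\chi:n)$ whenever $|n|=1$ and $|\chi|\leq a$.\qed

\subsection{The quasi-static problem and statement of the solvability result}

\begin{defi}[Quasi-static problem]\label{def:qs}
A solution of~\eqref{eq:formal} is a Lipschitz-continuous map:
\[
(u,p,\sigma,\chi):[0,S]\to BD(\Omega)\times\mathscr M(\Omega_U;\M_D)\times L^2(\Omega;\M)\times L^2(\Omega;\M_D),
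\]
with initial value $(0,0,\sigma_0,\chi_0)$, which has the following properties.
\begin{itemize}
\item For all $s$, the triple $(u,\Lambda^{-1}(\sigma-\sigma_0),p)$ is admissible for $w(s)$, the stress is in equilibrium, and $|\chi|\leq a$, $|\sigma_D-\chi|\leq1$ almost everywhere.
\item For almost all $s$:
\begin{gather}
(\sigma_D-\chi):\dot p^{\rm a}=|\dot p^{\rm a}|,\qquad \dot\chi=a\,\dot p^{\rm a}-|\dot p^{\rm a}|\,\chi,\qquad\text{a.e. in }\Omega,\label{eq:flowa}\\
[\sigma_D:\dot p]^{\rm s}=(1+a)\,|\dot p^{\rm s}|,\qquad\text{on }\Omega_U.\label{eq:flows}
\end{gather}
\end{itemize}
\end{defi}

Condition~\eqref{eq:flows} is the form taken by the last two lines of~\eqref{eq:formal} on slip surfaces. Indeed, let $n^r$ and $\chi^r$ be mollifications of $n$ and $\chi$, and let $\mathsf n:={\rm d}\dot p^{\rm s}/{\rm d}|\dot p^{\rm s}|$. By~\eqref{eq:flows}, the sum of the nonnegative functions $1-n^r:\mathsf n$ and $a-\chi^r:\mathsf n$ tends to $0$ in $L^1_{\rm loc}(\Omega,|\dot p^{\rm s}|)$. Hence $n^r\to\mathsf n$ and $\chi^r\to a\,\mathsf n$ in $L^2_{\rm loc}(\Omega,|\dot p^{\rm s}|)$. With these values, the flow rule holds on the singular set and $a\dot p-|\dot p|\chi$ has no singular part.

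\begin{theo}\label{theo:main}
Let $N\in\{2,3\}$. For every $a>0$, every $\Lambda$, every $S>0$ and all data as above, the quasi-static problem has a solution in the sense of Definition~\ref{def:qs}. It is the limit of a subsequence of time-stepping approximations, whose stress and back stress converge uniformly in time, in measure on $\Omega$.
\end{theo}

Since the problem is rate-independent, absolutely continuous data reduce to Lipschitz-continuous ones by a change of time. We make no claim about uniqueness.

\section{Various examples}\label{sec:examples}

\subsection{Case of a single material point}

Let all the tensors be multiples of a fixed unit element of $\M_D$, and identify them with scalars. Consider a closed stress cycle in which $\chi$ goes from $\chi_1$ up to $\chi_2$ and back. On the way up, $\sigma=\chi+1$ and ${\rm d}p={\rm d}\chi/(a-\chi)$. On the way down, $\sigma=\chi-1$ and ${\rm d}p={\rm d}\chi/(a+\chi)$. For any constant stress $\tau$:
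\[
\oint(\sigma-\tau)\dd p=\int_{\chi_1}^{\chi_2}\frac{2(a+\chi^2-\tau\chi)}{a^2-\chi^2}\dd\chi.
\]
If $a>1$ and $2\sqrt a<\tau<1+a$, this is negative for cycles near $\chi=\sqrt a$, although $\tau$ is a stress that the material can sustain. Repeating the cycle, the point returns an unbounded amount of work relative to $\tau$. Thus the law has no storage function relative to such a state, and the energy balance alone cannot compare two histories.

\subsection{An example for a continuum}

Take the annulus $1<r<2$ in $\R^2$, made of an isotropic material with shear modulus $\mu$ and initially free of stress and back stress. The inner circle is fixed, the outer one is rotated by the angle $s$, and there are no forces. Set $\mathsf n:=\sqrt2\,e_r\odot e_\theta$ and, for $0\leq t\leq1+a$:
\[
\sigma=\frac t{r^2}\,\mathsf n,\qquad \chi=\Bigl(\frac t{r^2}-1\Bigr)_+\mathsf n,\qquad p=-\log\Bigl(1-\frac{|\chi|}a\Bigr)\mathsf n,\qquad u=r\vartheta(t,r)\,e_\theta,
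\]
where $\vartheta(t,r):=\sqrt2\int_1^r\bigl(t/(2\mu\rho^2)+|p|\bigr)\dd\rho/\rho$. These fields solve~\eqref{eq:formal} when $t$ is determined by $\vartheta(t,2)=s$.

The logarithm is integrable, so $s_*:=\vartheta(1+a,2)$ is finite. For $s>s_*$, the solution is continued by a rigid rotation at constant stress, with $\dot p=2^{-1/2}\mathsf n\,\mathcal H^1$ on the inner circle. Hence saturation is reached in finite time, and singular plastic strains do occur.

\section{Proof of Theorem~\ref{theo:main}}\label{sec:proof}

\subsection{Uniform estimates and weak limits}

Let $h:=S2^{-k}\leq1$, and solve the incremental problems inductively from $(0,0,\sigma_0,\chi_0)$. Define $\eta_i$ and $\zeta_i$ by $\eta_0=\zeta_0=0$ and:
\[
\Delta\eta:=|\Delta p|,\qquad \Delta\zeta:=|\Delta\sigma|+|\Delta\chi|.
\]
The superscript $k$ denotes piecewise affine interpolation in time, also for $w$ and $\varrho$. The additional subscript $+$ denotes the value at the end of the current step. We set $\Sigma^k:=\sigma^k+h\,\eps(u^k)$. For any function $X$ of time and $J=[s,s']$, we write $X_J:=X(s')-X(s)$. The set of dyadic multiples of $S$ in $[0,S]$ is $\T$.

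Omitting $k$, Proposition~\ref{prop:incr} gives the pointwise relations:
\begin{gather}
\dot p=\dot\eta\,n_+,\qquad\dot\chi=\dot\eta\,(an_+-\chi_+),\qquad(1-|n_+|)\,\dot\eta=0,\label{eq:law}\\
|\dot\Sigma|^2+\dot\zeta^2+h|\eps(\dot u)|^2\leq C\,\dot\Sigma:\eps(\dot u),\qquad|\eps(\dot u)|\leq C(\dot\zeta+\dot\eta),\label{eq:second}\\
\sigma_+:\dot p=(1+a)\dot\eta-n_+:\dot\chi\geq(1+a)\dot\eta-\dot\zeta,\label{eq:first}\\
a-|\chi|\geq(a-|\chi_0|)\,{\rm e}^{-\eta(S)},\qquad(a-|\chi_0|)\,\dot\eta\leq{\rm e}^{\eta(S)}\dot\zeta.\label{eq:unsat}
\end{gather}

\begin{prop}\label{prop:bounds}
For all large $k$ and almost all $s$:
\[
\|\dot\zeta^k\|_{L^2}+\sqrt h\,\|\eps(\dot u^k)\|_{L^2}+\|\dot\eta^k\|_{L^1}+\|\dot u^k\|_{BD}\leq C.
\]
\end{prop}

\pf On step $i$, set $Z^2:=\int\dot\zeta^2+h|\eps(\dot u)|^2$ and $Y_i^2:=\int|\sigma_i|^2+h|\eps(u_i)|^2$. Test with $\dot u-\dot w$ the difference of the equilibrium equations at times $s_i$ and $s_{i+1}$. By~\eqref{eq:second}:
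\[
Z^2\leq C\bigl(1+Z+\|\dot\eta\|_{L^1}\bigr).
\]
Test with the same function the equation at time $s_{i+1}$. By~\eqref{eq:first} and~\eqref{eq:safe}:
\[
\delta_0\|\dot\eta\|_{L^1}\leq C(1+Y_{i+1})(1+Z).
\]
Hence $Z\leq C(1+Y_{i+1})$. As $Y_{i+1}\leq Y_i+hZ$, the discrete Gronwall lemma bounds $Y_i$, and then $Z$ and $\|\dot\eta\|_{L^1}$. The bound in $BD$ follows from~\eqref{eq:second} and the boundary condition on $\Gamma_U$.\qed

Along a subsequence and for all $s$, $u^k(s)$ converges weakly-* in $BD$ to a limit $u(s)$, and $\sigma^k(s)$, $\chi^k(s)$ converge weakly in $L^2$ to limits $\bar\sigma(s)$, $\bar\chi(s)$. Likewise, $p^k(s)$ and $\eta^k(s)$ converge weakly-* to measures $\tilde p(s)$ and $\tilde\eta(s)$ on $\overline\Omega$. All the limits are Lipschitz-continuous in $s$. Since $h\,\eps(u^k)\to0$ in $L^2$, the stress $\bar\sigma(s)$ is in equilibrium.

Let $\mathscr X$ be the space of continuous paths $X=(\sigma,\chi,p,\eta,\zeta)$ on $[0,S]$ such that:
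\[
|\chi|\leq a,\qquad|\sigma_D-\chi|\leq1,\qquad|{\rm d}p|\leq{\rm d}\eta,\qquad|{\rm d}\sigma|+|{\rm d}\chi|\leq{\rm d}\zeta.
\]
It is complete and separable for the uniform distance, and Stieltjes integrals such as $\int\sigma:{\rm d}p$ are continuous on it. By Proposition~\ref{prop:bounds} and~\eqref{eq:unsat}, the $H^1(0,S)$ norm of the path $X^k(\cdot,x)$ is bounded in measure on $\Omega$, uniformly in $k$. Hence the maps $X^k:\Omega\to\mathscr X$ form a tight sequence.

By the fundamental theorem on Young measures~\cite{Balder}, a subsequence generates probabilities $\Prob_x$ on $\mathscr X$, with expectations $\E_x$. This means the following. If $\Phi(x,X)$ is measurable in $x$ and continuous in $X$, and if $g^k-\Phi(\cdot,X^k)\to0$ in measure, then:
\begin{equation}\label{eq:fatou}
\liminf_k\int_\Omega g^k\geq\int_\Omega\E_x[\Phi]\dd x\qquad\text{whenever }g^k\geq0,
\end{equation}
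and $g^k\rightharpoonup\E_x[\Phi]$ in $L^1$ whenever $g^k$ is equi-integrable. In particular, $\bar\sigma=\E_x[\sigma]$ and $\bar\chi=\E_x[\chi]$.

We have $\sup_s(|\sigma^k_+-\sigma^k|+|\chi^k_+-\chi^k|)\leq\sqrt h\,\|\dot\zeta^k\|_{L^2(0,S)}$, which tends to $0$ in measure. So~\eqref{eq:law} and~\eqref{eq:unsat} pass to the limit. For almost all $x$, $\Prob_x$-almost every path starts from $(\sigma_0(x),\chi_0(x),0,0,0)$ and satisfies, with $n:=\sigma_D-\chi$:
\begin{equation}\label{eq:pathlaw}
{\rm d}p=n\dd\eta,\qquad{\rm d}\chi=(an-\chi)\dd\eta,\qquad(1-|n|)\dd\eta=0,\qquad\max_s|\chi|<a.
\end{equation}

Concentrations are recorded by two defect measures on $\overline\Omega$. The first one is $m(s):=\tilde\eta(s)-\E_x[\eta(s)]\dd x$. Applying~\eqref{eq:fatou} to $\phi\,\eta_J-\xi:p_J$, with $\phi$ and $\xi$ continuous and $|\xi|\leq\phi$, gives:
\begin{equation}\label{eq:defect}
\bigl|\tilde p_J-\E_x[p_J]\dd x\bigr|\leq m_J.
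\end{equation}
The second one is defined for $s\in\T$, along a further subsequence, by:
\[
\tfrac12\sigma^k(s):\Lambda^{-1}\sigma^k(s)+\tfrac h2|\eps(u^k(s))|^2\ \overset*\rightharpoonup\ \tfrac12\E_x\bigl[\sigma(s):\Lambda^{-1}\sigma(s)\bigr]\dd x+\beta(s).
\]
We have $\beta(s)\geq0$ and $\beta(0)=0$. The next result is the core of the proof. It occupies Sections~\ref{sec:slices} to~\ref{sec:variance}.

\begin{theo}\label{theo:compact}
For almost all $x$, the paths $\sigma$ and $\chi$ are $\Prob_x$-almost surely equal to their means. The measure $m(S)$ is singular with respect to the Lebesgue measure.
\end{theo}

\subsection{A Korn--Sobolev inequality on slices}\label{sec:slices}

To localize the one-step estimate, we need an $L^2$ bound for $\dot u$ in terms of the $L^1$ norm of $\eps(\dot u)$. For $N=3$ there is no such bound on a cube, but there is one on most of its plane sections.

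\begin{prop}\label{prop:slices}
Let $Q=\left]-1,1\right[^N$ and $v\in H^1(4Q;\R^N)$. There is a rigid motion $R$ such that, for $j=1,\dots,N$:
\[
\int_{-2}^2\|v-R\|_{L^2(2Q\cap\{x_j=t\})}\dd t\leq C\int_{4Q}|\eps(v)|.
\]
\end{prop}

For the full gradient, this is Sobolev's inequality on each section. That argument does not control the normal component here. We use instead a telescoping sum over scales, a technique borrowed from~\cite{ASW,Sto}, together with the following lemma.

\begin{lemm}\label{lem:cone}
Let $v$ be smooth on the closed unit ball $B$ of $\R^3$. Let $B'$ be a ball of radius $\rho$ such that $2B'\subset\frac12B$. Then:
\[
\int_{B'}|\eps(v)|\leq C\rho^2\int_B|\eps(v)|+C\Bigl(\int_B|\eps(v)|-\Bigl|\int_B\eps(v)\Bigr|\Bigr).
\]
\end{lemm}

\pf By~\eqref{eq:korn}, we may assume $\int_B|v|\leq C\int_B|\eps(v)|$. Choose a unit $P\in\M$ with $P:\int_B\eps(v)=|\int_B\eps(v)|$. Set $f:=|\eps(v)|-P:\eps(v)\geq0$, so that the last bracket in the statement is $\int_Bf$.

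Changing the signs of $v$ and $P$ if needed, $P$ has an eigenvalue at least $1/\sqrt3$. Hence $P\xi\cdot\xi\geq1/3$ for all $\xi$ in a spherical cap of fixed size. Since $|\eps(v)-|\eps(v)|P|^2=2|\eps(v)|f$, these directions satisfy:
\[
\eps(v)\xi\cdot\xi\geq\tfrac13|\eps(v)|-\sqrt{2|\eps(v)|f}\geq-\tfrac32f.
\]
Integrating along the line through $x\in\frac12B$ with direction $\xi$, we get, for $\frac14<t<\frac12$:
\[
|v(x)\cdot\xi|\leq|v(x+t\xi)|+|v(x-t\xi)|+\tfrac32\int_{-1/2}^{1/2}f(x+t'\xi)\dd t'.
\]
Averaging over $t$ and over the cap yields $|v(x)|\leq C\int_B|v|+C\int_Bf(y)|x-y|^{-2}\dd y$. Let $\psi$ be a cut-off function between $B'$ and $2B'$. Then:
\[
\int_{B'}|\eps(v)|\leq\int\psi\,P:\eps(v)+\int_Bf\leq\frac C\rho\int_{2B'}|v|+\int_Bf.
\]
The claim follows, because $\int_{2B'}|x-y|^{-2}\dd x\leq C\rho$ for all $y$.\qed

\noindent\textbf{Proof of Proposition~\ref{prop:slices}.} The case $N=2$ follows from~\eqref{eq:korn}. Let $N=3$ and set $\|v\|_*:=\int\|v\|_{L^2(\{x_3=t\})}\dd t$. By~\eqref{eq:korn}, a cut-off and density, it suffices to prove $\|v\|_*\leq C(\|\eps(v)\|_{L^1}+\|v\|_{L^1})$ for $v\in C^\infty_c(4Q;\R^3)$.

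\step1{Scales.} Let $K\geq2$ be an integer. For $l\geq0$, let $\omega_l$ be the normalized indicator function of the ball of radius $8K^{-l}$ centered at $0$. Set $v_l:=\lim_{l'\to\infty}\omega_l*\dots*\omega_{l'}*v$. Then $v_l=\omega_l*v_{l+1}$, and $v_l\to v$ uniformly. The functions:
\[
f_l:=\omega_l*|\eps(v_{l+1})|-|\eps(v_l)|\geq0
\]
satisfy $\int f_l=\|\eps(v_{l+1})\|_{L^1}-\|\eps(v_l)\|_{L^1}$. Therefore $\sum_l\int f_l\leq\|\eps(v)\|_{L^1}$.

For a cube $q$ of the grid of mesh $K^{-l}$, set $\alpha_q:=\int_q|\eps(v_l)|$ and $\varphi_q:=\int_qf_l$. Group these cubes in horizontal layers $\mathcal L$, and define:
\[
\Phi_l:=\sum_{\mathcal L}\Bigl(\sum_{q\in\mathcal L}\alpha_q^2\Bigr)^{1/2}.
\]

\step2{Decay.} Let $q'\subset q$ be a cube of the next grid. Apply Lemma~\ref{lem:cone} to $v_{l+1}$ on the ball of center $x\in q$ and radius $8K^{-l}$, and average over $x$. With $C$ independent of $K$, we obtain:
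\[
\alpha_{q'}\leq C(K^{-2}\alpha_q+\varphi_q),\qquad\sum_{q'\subset q}\alpha_{q'}\leq C(\alpha_q+\varphi_q),
\]
the second inequality holding because each of these balls contains $q$. Hence $\sum_{q'\subset q}\alpha_{q'}^2\leq C(K^{-1}\alpha_q+K\varphi_q)^2$. Each layer splits into $K$ layers, so the Cauchy--Schwarz inequality gives:
\[
\Phi_{l+1}\leq CK^{-1/2}\Phi_l+CK^{3/2}\int f_l.
\]
Fix $K$ such that $CK^{-1/2}\leq1/2$. As $\Phi_0\leq\|\eps(v)\|_{L^1}$, we get $\sum_l\Phi_l\leq C\|\eps(v)\|_{L^1}$.

\step3{Summation.} We have $v_{l+1}-v_l=(\omega_{l+1}-\omega_l*\omega_{l+1})*v_{l+2}$. This kernel is bounded by $CK^{3l}$ and annihilates affine maps. By~\eqref{eq:korn}:
\[
|v_{l+1}-v_l|(x)\leq CK^{2l}\int_{B(x,16K^{-l})}|\eps(v_{l+2})|.
\]
The ball meets a bounded number of cubes of mesh $K^{-l-2}$, so $\|v_{l+1}-v_l\|_*\leq C\Phi_{l+2}$. Finally, $\|v_0\|_*\leq C\|v\|_{L^1}$. Summing over $l$ completes the proof.\qed

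\subsection{Local estimates for the variation in time}

Functions on $\Omega$ are extended by $0$. For a cube $Q$, we set $\Av_Qg:=\sum_{j\geq0}2^{-j}\fint_{2^jQ}g$. This expression is linear in $g$, so it commutes with integration in time.

\begin{prop}\label{prop:local}
Let $\Omega'\Subset\Omega$. For all large $k$, all intervals $J$, all cubes with $4Q\subset\Omega'$ and all $0<\delta\leq1/4$:
\begin{align}
\Bigl(\fint_Q(\zeta^k_J)^2\Bigr)^{1/2}&\leq C\bigl(\Av_Q\zeta^k_J+\Av_Q\eta^k_J+|J|\bigr),\label{eq:rh}\\
\inf_{c\in\R}\fint_Q|\zeta^k_J-c|&\leq C\delta\,\Av_Q\zeta^k_J+C\log(1/\delta)\bigl(\Av_Q\eta^k_J+|J|\bigr).\label{eq:osc}
\end{align}
\end{prop}

\pf We work on one time step and omit $k$. Set $b:=1+\Av_Q\dot\eta$ and $B:=b+\Av_Q\dot\zeta$.

\step1{Localized one-step estimate.} After rescaling, $Q=\left]-1,1\right[^N$. Set $M:=\int_{4Q}|\eps(\dot u)|$ and let $R$ be given by Proposition~\ref{prop:slices}. For each $j$, the $L^2$ norms of $\dot u-R$ on both sections $2Q\cap\{x_j=\pm t\}$ are at most $CM$ for at least half of the values $t\in\left]1,2\right[$.

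Choose an even function $\phi_j$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$, with $0\leq\phi_j\leq1$ and $|\phi_j'|\leq2$, whose derivative vanishes except at these values. This way of adapting a cut-off is that of~\cite{BeS}. The product $\phi:=\prod_j\phi_j(x_j)$ satisfies $\||\nabla\phi|(\dot u-R)\|_{L^2}\leq CM$.

The field $\dot\Sigma-\dot\varrho$ is divergence-free and $\dot\varrho$ is bounded. Testing with $\phi^2(\dot u-R)$ gives:
\[
\int\phi^2\,\dot\Sigma:\eps(\dot u)\leq CM\bigl(1+\|\phi\dot\Sigma\|_{L^2}\bigr).
\]
By~\eqref{eq:second}, we deduce:
\begin{equation}\label{eq:cacc}
\Bigl(\fint_Q\dot\zeta^2\Bigr)^{1/2}\leq C(1+M)\leq CB.
\end{equation}
Integration over $J$ and Minkowski's inequality yield~\eqref{eq:rh}.

\step2{Oscillation.} In $\Omega$, we have $\dv((\Lambda+h)\eps(\dot u))=\dv(\Lambda\dot p+\dot\varrho)$. Let $v$ be the convolution of $\dv(\Lambda\dot p)$ with the fundamental solution of this elliptic system. Then $\|v\|_{L^1(\Omega)}\leq C$ and $\eps(v)=\mathcal T\dot p$, where the multiplier of $\mathcal T$ is smooth and homogeneous of degree $0$, uniformly in $h$. The difference $\dot u-v$ is bounded in $L^1(\Omega)$ and solves the system with the bounded right-hand side $\dv\dot\varrho$. Interior regularity gives $|\eps(\dot u)-\mathcal T\dot p|\leq C$ on $\Omega'$.

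The operator $\mathcal T$ is of weak type $(1,1)$, and the gradient of its kernel is $O(|x|^{-N-1})$~\cite{Stein}. Thus the oscillation of $\mathcal T(\dot p\one_{\R^N\setminus2Q})$ on $Q$ is at most $C\Av_Q\dot\eta$. Recall that $\dot\sigma=\Lambda(\eps(\dot u)-\dot p)$ and $|\dot\chi|\leq2a\dot\eta$. There is therefore a constant $c\geq0$ such that $|\dot\zeta-c|\leq C(|\mathcal T(\dot p\one_{2Q})|+\dot\eta+b)$ on $Q$, whence:
\[
\bigl|\{x\in Q\mid|\dot\zeta-c|>\ell\}\bigr|\leq C|Q|\,b/\ell\qquad\text{for all }\ell>0.
\]
Together with~\eqref{eq:cacc}, this implies $c\leq CB$, and so $\fint_Q|\dot\zeta-c|^2\leq CB^2$. Hence:
\[
\fint_Q|\dot\zeta-c|\leq C\int_0^\infty\min\Bigl\{1,\frac b\ell,\frac{B^2}{\ell^2}\Bigr\}\dd\ell\leq Cb\Bigl(1+\log\frac Bb\Bigr)\leq C\delta B+Cb\log\frac1\delta.
\]
Integration over $J$ yields~\eqref{eq:osc}.\qed

\subsection{Two properties of the Young measure}

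We now fix a point $x_0\in\Omega$ at which~\eqref{eq:pathlaw} holds. We also require that the Lebesgue differentiation theorem holds at $x_0$ for the countably many functions and measures used below, including $x\mapsto\bar\sigma(\cdot,x)\in H^1(0,S;\M)$. Almost every point qualifies.

We write $\Prob$ and $\E$ for $\Prob_{x_0}$ and $\E_{x_0}$. The symbols $m$ and $\beta$ now stand for the densities of these measures at $x_0$. A bar denotes the mean, and $\hat X:=X-\bar X$. Constants may depend on $x_0$. By~\eqref{eq:pathlaw} and the continuity of $\bar\chi$:
\[
\kappa:=a-\max_s|\bar\chi(s)|>0,\qquad\text{and so}\qquad|\bar\sigma_D|\leq1+a-\kappa.
\]
In this subsection, $J$ is an interval with endpoints in $\T$.

\begin{prop}\label{prop:energy}
We have:
\[
\Bigl(\tfrac12\E\bigl[\hat\sigma:\Lambda^{-1}\hat\sigma\bigr]+\beta\Bigr)_J+\E\int_J\hat\sigma:n\dd\eta+\kappa\,m_J\leq0.
\]
\end{prop}

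\pf Set $\tau(s):=\bar\sigma(s,x_0)$. Let $\phi_r\geq0$ be a standard mollifier supported in $B_r:=B(x_0,r)$.

\step1{A div-curl identity.} We claim that:
\begin{equation}\label{eq:divcurl}
\lim_{r\to0}\limsup_k\Bigl|\int_J\int\phi_r\,(\Sigma^k_+-\tau):\eps(\dot u^k)\Bigr|=0.
\end{equation}
By~\eqref{eq:second}, the quantity $\limsup_k\int_J\fint_{B_r}|\eps(\dot u^k)|$ stays bounded as $r\to0$. We may thus replace $\Sigma^k_+-\tau$ with the divergence-free field $\Xi^k:=\Sigma^k_+-\tau-\varrho^k_++\varrho^k_+(x_0)$, at the cost of $O(r)$. With $R^k(s)$ given by~\eqref{eq:korn} on $B_r$:
\begin{equation}\label{eq:parts}
\int\phi_r\,\Xi^k:\eps(\dot u^k)=-\int\Xi^k:\bigl(\nabla\phi_r\odot(\dot u^k-R^k)\bigr).
\end{equation}

The field $\Xi^k_D$ is the sum of a uniformly bounded term and of a term which is $O(\sqrt h)$ in $L^2$. Moreover, the Laplacian of $\operatorname{tr}\Xi^k$ equals $-N\dv\dv\Xi^k_D$. By interior $L^q$ estimates, $\Xi^k$ is the sum of a term bounded in $L^4(B_r)$ and of a term which is $O(\sqrt h)$ in $L^2(B_r)$, uniformly in $s$.

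On the other side, $\dot u^k-R^k$ stays in a compact subset of $L^{4/3}(B_r)$. Also, $\sqrt h\,(\dot u^k-R^k)$ is bounded in $H^1(B_r)$ and tends to $0$ in $L^1$, hence in $L^2$. So, up to an error which vanishes as $k\to\infty$ after integration in time, we can replace $\Xi^k$ on the right of~\eqref{eq:parts} with its weak limit $\Xi:=\bar\sigma-\tau-\varrho+\varrho(x_0)$. By~\eqref{eq:korn}, what remains is at most:
\[
C\sup_s\Bigl(\fint_{B_r}|\Xi(s)|^3\Bigr)^{1/3}\int_J\fint_{B_r}|\eps(\dot u^k)|.
\]
The choice of $x_0$ gives $\sup_s\fint_{B_r}|\Xi|^2\to0$. Since $\Xi_D$ is bounded, $\sup_s\fint_{B_r}|\Xi_D|^3\to0$ as well. Since $\dv\Xi=0$, Ne\v{c}as' inequality bounds the $L^3(B_r)$ distance from $\operatorname{tr}\Xi$ to its mean by $C\|\Xi_D\|_{L^3(B_r)}$. This proves~\eqref{eq:divcurl}.

\step2{Lower bound.} Set $W^k:=\int_J(\sigma^k_+-\tau):\dot p^k\dd s$. For large $k$, the endpoints of $J$ are grid points, and convexity gives:
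\[
\int_J(\Sigma^k_+-\tau):\eps(\dot u^k)\geq\Bigl(\tfrac12\sigma^k:\Lambda^{-1}\sigma^k+\tfrac h2|\eps(u^k)|^2\Bigr)_J-\int_J\tau:\Lambda^{-1}\dot\sigma^k+W^k.
\]
By~\eqref{eq:first}, $W^k-\kappa\eta^k_J+\zeta^k_J\geq0$. As $\zeta^k_J$ is equi-integrable, \eqref{eq:fatou} yields:
\begin{equation}\label{eq:work}
\liminf_k\int\phi_rW^k\geq\int\phi_r(x)\,\E_x\Bigl[\int_J(\sigma-\tau):{\rm d}p\Bigr]\dd x+\kappa\int\phi_r\dd m_J,
\end{equation}
where $m_J$ is here the measure. Now let $r\to0$. The term $\E_x[\int_J\tau:{\rm d}p]$ is handled by approximating $\tau$ uniformly with paths from a fixed countable set. The result follows from~\eqref{eq:divcurl}, since $\int_J\tau:\Lambda^{-1}\dot\tau=(\frac12\tau:\Lambda^{-1}\tau)_J$.\qed

For $g\geq0$ on a measure space, let $g^*$ be its decreasing rearrangement, and:
\begin{equation}\label{eq:rearr}
g^{**}(t):=\frac1t\int_0^tg^*=\min_{\ell\geq0}\Bigl\{\ell+\frac1t\int(g-\ell)_+\Bigr\}.
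\end{equation}
We need two classical inequalities~\cite[Theorems 3.3.8 and 5.7.3]{BS}. The Hardy--Littlewood maximal function satisfies $(\mathcal Mg)^*\leq Cg^{**}$. If $g$ is integrable on a cube $Q_0$, and $g^\#(x)$ is the supremum of its mean oscillations over the subcubes containing $x$, then:
\begin{equation}\label{eq:bds}
g^{**}(t)-g^*(t)\leq C\,(g^\#)^*(t),\qquad0<t<|Q_0|/6.
\end{equation}
In the next statement, rearrangements are taken with respect to $\Prob$.

\begin{prop}\label{prop:rearr}
Set $\mathsf e(t):=\eta_J^{**}(t)+m_J/t+|J|+\E[\zeta_J+\eta_J]$. For $0<t\leq1/8$ and $0<\delta\leq1/4$:
\begin{align}
(\zeta_J^2)^{**}(t)&\leq C\bigl(\zeta_J^{**}(t)+\mathsf e(t)\bigr)^2,\label{eq:R1}\\
\zeta_J^{**}(t/2)&\leq(1+C\delta)\,\zeta_J^{**}(t)+C\log(1/\delta)\,\mathsf e(t).\label{eq:R2}
\end{align}
\end{prop}

\pf Let $Q_0$ be a small cube centered at $x_0$. For $x\in Q\subset Q_0$ and $g\geq0$, we have $\Av_Qg\leq2\mathcal M(g\one_{3Q_0})(x)+C\Av_{Q_0}g$. Set:
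\begin{gather*}
z_k:=(\zeta^k_J\one_{3Q_0})^{**}(t|Q_0|),\\
e_k:=(\eta^k_J\one_{3Q_0})^{**}(t|Q_0|)+|J|+\Av_{Q_0}(\zeta^k_J+\eta^k_J).
\end{gather*}
Let $g:=\zeta^k_J\one_{Q_0}$. On $Q_0$, both $g^2$ and $(g^2)^\#$ are at most twice the supremum of $\fint_Qg^2$ over the subcubes containing the point. Hence~\eqref{eq:rh} and~\eqref{eq:bds} give:
\[
(g^2)^{**}(t|Q_0|)\leq C(z_k+e_k)^2.
\]
We always have $g^{**}(t'/2)\leq2g^{**}(t')-g^*(t')$. Hence~\eqref{eq:osc} and~\eqref{eq:bds} give:
\[
g^{**}(t|Q_0|/2)\leq g^{**}(t|Q_0|)+C\delta z_k+C\log(1/\delta)\,e_k.
\]

Let $k\to\infty$, and then let $Q_0$ shrink to $x_0$. For $Q=Q_0$ or $3Q_0$ and for each $\ell\geq0$, this double limit has the following effect.
\begin{itemize}
\item $\fint_Q(\zeta^k_J-\ell)_+$ tends to $\E(\zeta_J-\ell)_+$, by equi-integrability.
\item The lower limit of $\fint_Q((\zeta^k_J)^2-\ell)_+$ is at least $\E(\zeta_J^2-\ell)_+$, by~\eqref{eq:fatou}.
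\item The upper limit of $\fint_Q(\eta^k_J-\ell)_+$ is at most $\E(\eta_J-\ell)_++m_J$, since $(\eta-\ell)_+=\eta-\min\{\eta,\ell\}$.
\end{itemize}
These functions of $\ell$ are $1$-Lipschitz, so rational values suffice and the convergences carry over to the minima in~\eqref{eq:rearr}. Also, the upper limit of $\Av_{Q_0}(\zeta^k_J+\eta^k_J)$ is at most $2\E[\zeta_J+\eta_J]+2m_J$. Thus the upper limits of $z_k$ and $e_k$ are at most $3^N\zeta_J^{**}(t)$ and $C\mathsf e(t)$, and the two inequalities follow.\qed

\subsection{Absence of oscillations and of diffuse concentrations}\label{sec:variance}

We take $s+\E[\zeta(s)+\eta(s)]$ as the new time variable. It is continuous and strictly increasing. Relations~\eqref{eq:pathlaw} and Proposition~\ref{prop:energy} are unchanged, and $\T$ remains dense. We now have $\E[\zeta_J+\eta_J]\leq|J|$. In particular, $\bar\chi$ and $\bar n$ are $1$-Lipschitz, and $\mathsf e(t)\leq\eta_J^{**}(t)+m_J/t+|J|$.

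Define the variance, for $s\in\T$, and the random variable $\gamma_J$, for any interval $J$:
\[
\En(s):=\E\bigl[|\hat\sigma(s)|^2+|\hat\chi(s)|^2\bigr]+\beta(s),\qquad\gamma_J:=\int_J\bigl(|\hat n|^2+|\hat\chi|^2\bigr)\dd\eta.
\]
In the next three lemmas, $I=[s_0,s_1]$ has its endpoints in $\T$, and:
\[
D:=\sup_{I\cap\T}\En+\E\gamma_I+m_I.
\]
By continuity, $\E|\hat\chi(s)|^2\leq D$ for all $s\in I$.

\begin{lemm}\label{lem:rel}
We have:
\[
D\leq C\En(s_0)+C\int_I\E|\hat\chi|^2\dd s+C\,\E\int_I|\hat\chi|^2\,|{\rm d}\chi|.
\]
In particular, $D\leq C\En(s_0)+C|I|$.
\end{lemm}

\pf We use a quadratic form which depends on the state, as in the uniqueness proofs of~\cite{BKS,MR}. Set $g:=an-\chi$ and $H:=a-\bar\chi:\bar n\geq\kappa$. Define a symmetric endomorphism $A(s)$ of $\M_D$ by:
\[
y:Ay:=\frac{(\bar n:y)^2}H+\Bigl|y-\frac{\bar n:y}H\,\bar g\Bigr|^2.
\]
It is Lipschitz-continuous in $s$ and uniformly positive definite. Since $\bar n:\bar g=H-a(1-|\bar n|^2)$, we have $|A\bar g-\bar n|\leq C(1-|\bar n|)$.

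On the support of ${\rm d}\eta$ we have $|n|=1$. There, $1-|\bar n|\leq|\hat n|$ and $\hat n:n\geq\frac12|\hat n|^2$. The quantity $\Psi:=\hat\sigma:n-A\hat\chi:g$ then has two lower bounds:
\begin{align*}
\Psi&=\hat n:n+\hat\chi:(n-Ag)\geq\tfrac14|\hat n|^2-C|\hat\chi|^2,\\
\Psi&=1+a-\bar\sigma:n-g:n-A\hat\chi:g\geq\kappa-C|g|.
\end{align*}
If $|\hat\chi|\leq\kappa/2$, then $|g|\geq\kappa/2$ and we use the first one. Otherwise we use the second one, recalling that $\hat n$ and $\hat\chi$ are bounded. In both cases, for some $c>0$:
\[
\Psi\geq c\bigl(|\hat n|^2+|\hat\chi|^2\bigr)-C|\hat\chi|^2|g|.
\]
Now $g\dd\eta={\rm d}\chi$. Since $\E\hat\chi=0$, for any $J$:
\[
\E\int_JA\hat\chi:{\rm d}\chi=\Bigl(\tfrac12\E[\hat\chi:A\hat\chi]\Bigr)_J-\tfrac12\int_J\E[\hat\chi:\dot A\hat\chi]\dd s.
\]
It remains to insert these relations in Proposition~\ref{prop:energy}, with $J=[s_0,s]$ and $s\in I\cap\T$.\qed

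The next lemma disposes of the paths whose variation is small. It uses the monotonicity of $\eta$.

\begin{lemm}\label{lem:near}
There is $r>0$, independent of $I$, with the following properties. For any interval $J=[s,s']$ with $|J|\leq r$, almost every path satisfies:
\begin{equation}\label{eq:eta}
\eta_J\leq C\bigl(|J|+|\hat\chi(s)|+|\hat\chi(s')|+\gamma_J\bigr).
\end{equation}
If $|I|\leq r/4$, then:
\begin{equation}\label{eq:far}
D\leq C\En(s_0)+C\,\E\bigl[\zeta_I\one_{\{\zeta_I>r/2\}}\bigr].
\end{equation}
\end{lemm}

\pf Let $r\leq\min\{1,\kappa/(8a)\}$. The constants are independent of $r$ until it is fixed in Step~3.

\step1{Proof of~\eqref{eq:eta}.} On the support of ${\rm d}\eta$ in $J$, we have $n:g=a-\chi:n\geq\kappa-|\hat\chi|$ and $|g|\leq2a$. Therefore:
\[
\bar n(s):g\geq\kappa-|\hat\chi|-2a|\hat n|-2a|J|\geq\tfrac\kappa2-C\bigl(|\hat n|^2+|\hat\chi|^2\bigr).
\]
Integrate against ${\rm d}\eta$. The left-hand side becomes $\bar n(s):\chi_J\leq|J|+|\hat\chi(s)|+|\hat\chi(s')|$.

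\step2{Small deviations.} Let $0<\ell\leq r$ and $f_\ell:=|\hat\chi|\one_{\{|\hat\chi|>\ell\}}$. For $\theta\in[s_0-\ell,s_1]$, consider the window $J=[\theta,\theta+\ell]\cap I=[\theta_-,\theta_+]$. Set $\omega:=\max\{|\hat\chi(\theta_-)|,|\hat\chi(\theta_+)|,\gamma_J\}$.

By~\eqref{eq:eta} and $|{\rm d}\chi|\leq2a\dd\eta$, both $\eta_J$ and $\max_J|\hat\chi|$ are at most $C_1(\ell+\omega)$, for some $C_1\geq1$. If $|\hat\chi|>2C_1\ell$ somewhere in $J$, then $\omega>\ell$. Hence:
\[
\int_J\one_{\{|\hat\chi|>2C_1\ell\}}\dd\eta\leq C\bigl(f_\ell(\theta_-)+f_\ell(\theta_+)+\gamma_J\bigr).
\]
Integration in $\theta$ gives:
\[
\ell\int_I\one_{\{|\hat\chi|>2C_1\ell\}}\dd\eta\leq C\int_If_\ell\dd s+C\ell\bigl(f_\ell(s_0)+f_\ell(s_1)+\gamma_I\bigr).
\]
Integrate over $0<\ell<r/(2C_1)$, using $\int_0^\infty f_\ell\dd\ell=|\hat\chi|^2$, and take the expectation:
\[
\E\int_I\min\{|\hat\chi|,r\}^2\dd\eta\leq C(|I|+r)\,D.
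\]

\step3{Large deviations.} Let $|I|\leq r/4$. If $\max_I|\hat\chi|>r$, then either $\zeta_I>r/2$ or $|\hat\chi(s_0)|>r/4$. By Chebyshev's inequality:
\[
\E\int_I|\hat\chi|^2\one_{\{|\hat\chi|>r\}}|{\rm d}\chi|\leq4a^2\Bigl(\E\bigl[\zeta_I\one_{\{\zeta_I>r/2\}}\bigr]+\frac8r\,\En(s_0)\Bigr).
\]
Insert Steps~2 and~3 in Lemma~\ref{lem:rel}, and fix $r$ so small that the term $CrD$ is absorbed.\qed

\begin{lemm}\label{lem:step}
There are positive integers $K$, $M$ and $j_0$, independent of $I$, such that for all $j\geq j_0$:
\[
\En(s_0)\leq2^{-j}\quad\text{and}\quad|I|\leq\frac{4^{-K}}{j\log j}\qquad\Longrightarrow\qquad D\leq2^{M-j}.
\]
\end{lemm}

\pf We take $j_0$ so large that $|I|\leq r/4$. The constants $C$ do not depend on $K$.

\step1{The tail of $\zeta_I$.} Set $Y:=|\hat\chi(s_0)|+|\hat\chi(s_1)|$, so that $\E Y^2\leq4D$. By~\eqref{eq:eta}, the function $\mathsf e$ associated with $I$ satisfies:
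\[
\mathsf e(t)\leq C\bigl(|I|+Y^{**}(t)+D/t\bigr).
\]
Let $l\geq3$. Apply~\eqref{eq:R2} with $t=2^{-i}$ and $\delta=(l-i+1)^{-2}$, successively for $i=3,\dots,l-1$. The product of the factors $1+C\delta$ is bounded independently of $l$, and $\zeta_I^{**}(1/8)\leq8|I|$. We obtain:
\begin{equation}\label{eq:tail}
U_l:=\zeta_I^{**}(2^{-l})+\mathsf e(2^{-l})\leq C\bigl(|I|\,l\log l+b_l+2^lD\bigr),
\end{equation}
where $b_l:=\sum_{i=0}^l(l-i+1)\,Y^{**}(2^{-i})$. The sequence $2^{-l/2}b_l$ is the convolution of $2^{-i/2}Y^{**}(2^{-i})$ with a summable sequence. By the inequalities of Young and Hardy:
\begin{equation}\label{eq:hardy}
\sum_l2^{-l}b_l^2\leq C\int_0^1(Y^{**})^2\leq CD.
\end{equation}

\step2{Choice of a level.} Set $D':=D+2^{-j}$, and let $L\leq j$ be the integer such that $2^{-L}\leq D'<2^{1-L}$. By the last assertion of Lemma~\ref{lem:rel}, $L\geq2K+3$ if $j_0$ is large enough, depending on $K$.

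By~\eqref{eq:hardy}, some $l$ with $L-2K\leq l\leq L-K$ satisfies $2^{-l}b_l^2\leq CD'/K$. For this $l$, we have $2^{-l}\leq4^KD'$, $2^lD'\leq2^{1-K}$ and $|I|\,l\log l\leq4^{-K}$. Then~\eqref{eq:tail} gives:
\[
2^{-l}U_l^2\leq C\bigl(4^{-K}+K^{-1}+2^{-K}\bigr)D'\leq CD'/K,\qquad\text{and so}\qquad U_l^2\leq C2^{-K}.
\]
If $K$ is large, then $U_l\leq r/2$, and therefore $\Prob(\zeta_I>r/2)\leq2^{-l}$. By~\eqref{eq:R1}:
\[
\E\bigl[\zeta_I\one_{\{\zeta_I>r/2\}}\bigr]\leq\frac2r\,2^{-l}\,(\zeta_I^2)^{**}(2^{-l})\leq C2^{-l}U_l^2\leq CD'/K.
\]
Fix $K$ so large that~\eqref{eq:far} becomes $D\leq C\En(s_0)+D'/2$. This gives $D\leq C2^{-j}$.\qed

\noindent\textbf{Proof of Theorem~\ref{theo:compact}.} Fix $i_0\geq j_0$ and let $i_1>i_0$. We start from time $0$, where $\En=0$. We apply Lemma~\ref{lem:step} on consecutive intervals, with $j=iM$ and $i=i_1,i_1-1,\dots,i_0$. The conclusion on one interval provides the hypothesis on the next one.

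Since $\T$ is dense, each interval can be given at least half of the length allowed by the lemma, until the final time is reached. The series $\sum_i1/(iM\log(iM))$ diverges, so the final time is reached if $i_1$ is large enough. Hence $\sup_\T\En$ and the density of $m(S)$ at $x_0$ are both at most $\sum_{i\geq i_0}2^{M-iM}$. As $i_0$ is arbitrary, they vanish. The paths are continuous, so $\hat\sigma=\hat\chi=0$ almost surely. This holds for almost every $x_0$.\qed

\subsection{Passage to the limit}

We return to the original time and drop the bars. By Theorem~\ref{theo:compact}, $(\sigma^k,\chi^k)$ converges to $(\sigma,\chi)$ uniformly in time, in measure on $\Omega$. For almost all $x$, the limit paths are absolutely continuous, because $\sigma$ and $\chi$ are Lipschitz-continuous with values in $L^2$.

By~\eqref{eq:pathlaw}, ${\rm d}\eta=|{\rm d}\chi|/|an-\chi|$, with a denominator bounded away from $0$ on the support of ${\rm d}\eta$. Hence the components $\eta$ and $p$ of the path are also deterministic and absolutely continuous. We denote the latter by $p^{\rm a}(\cdot,x)$. It satisfies~\eqref{eq:flowa}, and $\dot p^{\rm a}$ is integrable on $[0,S]\times\Omega$.

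Set $\tilde p^{\rm s}:=\tilde p-p^{\rm a}\dd x$. By~\eqref{eq:defect}, $|\dot{\tilde p}^{\rm s}|\leq\dot m$ for almost all $s$. The measure $m(S)=\int_0^S\dot m\dd s$ is carried by a Lebesgue-null set, so the same is true of $\dot m$ for almost all $s$. Thus $\dot p^{\rm a}$ is indeed the density of the absolutely continuous part of $\dot{\tilde p}$.

Let $p$ be the restriction of $\tilde p$ to $\Omega_U$, and let $e:=\Lambda^{-1}(\sigma-\sigma_0)$. The triple $(u,e,p)$ is admissible, as a weak-* limit of admissible triples. Only~\eqref{eq:flows} remains to be proved.

Test the equilibrium equation for $\Sigma^k_+$ with $\dot u^k-\dot w^k$, and integrate in time. By convexity:
\begin{multline*}
\int_0^S\!\!\int_\Omega\sigma^k_+:\dot p^k+\Bigl(\frac12\int_\Omega\sigma^k:\Lambda^{-1}\sigma^k\Bigr)_{[0,S]}\\
\leq\int_0^S\!\!\int_\Omega\varrho^k_+:\bigl(\dot p^k+\Lambda^{-1}\dot\sigma^k\bigr)+\bigl(\Sigma^k_+-\varrho^k_+\bigr):\eps(\dot w^k).
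\end{multline*}
The right-hand side passes to the limit, since $\varrho^k_+\to\varrho$ uniformly and $\eps(\dot w^k)\to\eps(\dot w)$ strongly in $L^2$. The second term on the left is lower semicontinuous. For the first one, we argue as in~\eqref{eq:work}, with $0$, $1+a$ and $1$ in place of $\tau$, $\kappa$ and $\phi_r$. We obtain:
\[
\int_0^S\Bigl[\int_\Omega\sigma:\dot p^{\rm a}+(1+a)\,\dot m(\overline\Omega)\Bigr]\dd s\leq\int_0^S\Bigl[\int_{\overline\Omega}\varrho:{\rm d}\dot{\tilde p}+\int_\Omega(\sigma-\varrho):\bigl(\eps(\dot w)-\dot e\bigr)\Bigr]\dd s.
\]
On $\overline\Omega\setminus\Omega_U$, condition~\eqref{eq:safe} gives $\varrho:\dot{\tilde p}\leq(1+a)\dot m$, so this set can be removed from both sides. On $\Omega_U$, we have $\dot m\geq|\dot p^{\rm s}|$. By~\eqref{eq:dual2}:
\[
\int_0^S\Bigl[\int_\Omega\sigma_D:\dot p^{\rm a}+(1+a)\,|\dot p^{\rm s}|(\Omega_U)\Bigr]\dd s\leq\int_0^S[\sigma_D:\dot p](\Omega_U)\dd s.
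\]
On the other hand, $|\sigma_D|\leq1+a$, so~\eqref{eq:dual1} gives $[\sigma_D:\dot p]\leq\sigma_D:\dot p^{\rm a}\dd x+(1+a)|\dot p^{\rm s}|$ as measures. These two measures therefore coincide for almost all $s$. This is~\eqref{eq:flows}, and Theorem~\ref{theo:main} is proved.\qed

\end{document}
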